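# A Short Proof of the Orthogonal Form for Brauer's Centralizer Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of M. Nazarov's formulas for the generators of the centralizer algebra of the orthogonal group in the canonical basis. It covers every dimension $N$ and includes the choice of signs. The basis is built from one invariant tensor for each edge of the Young graph. We also correct one exceptional diagonal matrix element.

## Introduction

Let $U$ be the defining representation of the orthogonal group $G=O(N)$, and let $C(n,N)$ be the algebra of all $G$-endomorphisms of $U^{\otimes n}$. R. Brauer [Br] showed that it is generated by the transpositions $s_k$ and the contractions $\bar s_k$ of adjacent tensor factors. Each irreducible representation of $C(n,N)$ has a canonical basis, labelled by walks on Young diagrams. The matrices of the generators in this basis generalize the orthogonal form of A. Young.

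For $N\geqslant n$ these matrices were found by J. Murakami [Mk]. The description for every positive integer $N$ is the main result of M. Nazarov [N]. Later constructions by R. Leduc and A. Ram [LR], by S. Ariki, A. Mathas and H. Rui [AMR], and by H. Rui and M. Si [RS] concern generic or large values of the parameter.

The proof in [N] has two long steps. The diagonal elements of $\bar s_k$ come from a recurrence for generating series in the affine Brauer algebra. The signs of the basic vectors are then adjusted through four local configurations, using a presentation of the Brauer algebra. We replace the first step by counting the zeros of one rational function, and reduce the second to one application of the braid relation. The affine algebra, which is the other subject of [N], does not appear here. We assume only the classical facts about $G$ listed in Proposition 1.1, which are also assumed in [N].

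In Section 1 we construct the basis. The point is to use the same invariant tensor for adding a box and for removing it. Schur's lemma then gives the whole matrix of $\bar s_k$, signs included; its diagonal is known from A. Ram and H. Wenzl [RW]. The matrix elements of $s_k$ become positive multiples of a trace with dihedral symmetry. This trace is a $6j$-symbol, and its symmetry is classical. For the analogous symbols of $SU(N)$ and their signs see [AKPS].

In Section 2 we use the Jucys–Murphy elements. Proposition 2.1 and the way of extracting matrix elements from it follow [N] and G. Murphy [Mp]. We then obtain the ratios of dimensions from the relation $s_k\bar s_k=\bar s_k$; see Theorem 2.5. The resulting linear system also occurs in the study of two-strand representations in [AMR, Section 3].

In Section 3 we choose the signs and state the complete result; see Theorem 3.2. The identity on a cube used there is one of the four cases in the proof of [N, Theorem 3.12]. Our signs belong to edges rather than to walks, and the symmetry of the trace makes the other cases unnecessary.

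## 1. Canonical Basis for $C(n,N)$

Let $N$ be any positive integer. We will work with $G=O(N,\mathbb R)$ and $U=\mathbb R^N$. Since $G$ is Zariski dense in $O(N,\mathbb C)$, the complex case follows by extension of scalars. Let $e_1,\dots,e_N$ be an orthonormal basis of $U$. Denote by $(k,l)$ and $\overline{(k,l)}$ the operators acting in the factors $k,l$ of $U^{\otimes n}$ by
$$e_i\otimes e_j\mapsto e_j\otimes e_i\qquad\text{and}\qquad e_i\otimes e_j\mapsto\delta_{ij}\sum_p e_p\otimes e_p$$
respectively. Put $s_k=(k,k+1)$ and $\bar s_k=\overline{(k,k+1)}$.

The *content* of the box in row $i$ and column $j$ is $j-i$. Call a Young diagram *admissible* if its first two columns together have at most $N$ boxes. Subdiagrams of admissible diagrams are admissible. Write $\mu\sim\nu$ if $\mu,\nu$ are admissible and differ by one box. Call two admissible diagrams *associated* if they agree outside the first column and their first columns have total length $N$.

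**Proposition 1.1.** *There are pairwise inequivalent, absolutely irreducible Euclidean representations $U(\lambda)$ of $G$, labelled by the admissible diagrams, such that:*

*a) $U(\lambda)$ is realized by tensors in $U^{\otimes|\lambda|}$ which are annihilated by all $\overline{(k,l)}$, and on which $\sum_{k<l}(k,l)$ acts as the sum of the contents of $\lambda$;*

*b) $U(\mu)\otimes U\cong\bigoplus_{\nu\sim\mu}U(\nu)$;*

*c) the dimensions $d_\lambda=\dim U(\lambda)$ coincide for associated diagrams.*

For a) see [Wy, Theorems 5.7.E and 5.7.F] and [Ma, Examples I.1.3 and I.7.7]. For b) see [L, Theorem I], and for c) see [Wy, Theorem 5.9.A].

The irreducible representations of $C(n,N)$ are the non-zero spaces
$$V(\lambda,n)=\operatorname{Hom}_G\bigl(U(\lambda),U^{\otimes n}\bigr).$$
Every space of $G$-maps from $U(\lambda)$ will carry the inner product $\langle v',v\rangle=\operatorname{tr}(v'^{\,*}v)/d_\lambda$.

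For each unordered pair $\mu\sim\nu$, the invariants in $U(\mu)\otimes U(\nu)\otimes U$ form a line by b). Choose a unit vector $t$ on this line and call it the *edge tensor*. Its sign will be specified in Section 3. Define mutually adjoint operators $T^i_{\mu\nu}:U(\nu)\to U(\mu)$ and $T^i_{\nu\mu}:U(\mu)\to U(\nu)$ by
$$\langle w,T^i_{\mu\nu}w'\rangle=\langle T^i_{\nu\mu}w,w'\rangle=\langle t,\,w\otimes w'\otimes e_i\rangle .$$
For $\mu\sim\nu\sim\rho$, Schur's lemma gives
$$\sum_i T^i_{\mu\nu}T^i_{\nu\rho}=\delta_{\mu\rho}/d_\mu ,\tag{1.1}$$
because the left hand side is a $G$-map, and for $\mu=\rho$ its trace is $\langle t,t\rangle=1$. Hence the $G$-maps
$$J_{\mu\nu}:U(\nu)\to U(\mu)\otimes U,\qquad w\mapsto\sqrt{d_\nu}\,\sum_i T^i_{\mu\nu}w\otimes e_i$$
are isometries onto the summands in b).

For a walk $\Lambda$ of the form $\varnothing=\Lambda(0)\sim\Lambda(1)\sim\dots\sim\Lambda(n)=\lambda$ put
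$$v(\Lambda)=(J_{\Lambda(0)\Lambda(1)}\otimes1)\,(J_{\Lambda(1)\Lambda(2)}\otimes1)\cdots J_{\Lambda(n-1)\Lambda(n)}.$$
By b) these vectors form an orthonormal basis of $V(\lambda,n)$. For each $k$ the image of $v(\Lambda)$ lies in $W\otimes U^{\otimes(n-k)}$, where $W\subset U^{\otimes k}$ is a copy of $U(\Lambda(k))$. So $v(\Lambda)$ belongs to the component $V(\Lambda(k),k)$ of the restriction to $C(k,N)$. This property defines the *canonical basis*. Denote by $s_k(\Lambda,\Lambda')$ and $\bar s_k(\Lambda,\Lambda')$ the coefficients of $v(\Lambda')$ in $s_kv(\Lambda)$ and $\bar s_kv(\Lambda)$.

Whenever two walks $\Lambda,\Lambda'$ agree outside the position $k$, we will write
$$\mu=\Lambda(k-1),\qquad\nu=\Lambda(k),\qquad\nu'=\Lambda'(k),\qquad\rho=\Lambda(k+1).\tag{1.2}$$
Every closed chain $\mu\sim\nu\sim\rho\sim\nu'\sim\mu$ arises in this way, since $\mu$ can be reached from $\varnothing$. Define the *weight* of such a chain by
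$$\tau(\mu,\nu,\rho,\nu')=\sum_{i,j}\operatorname{tr}\bigl(T^i_{\mu\nu}\,T^j_{\nu\rho}\,T^i_{\rho\nu'}\,T^j_{\nu'\mu}\bigr).$$
The trace is invariant under cyclic shifts and under taking adjoints. Therefore *the weight does not change when the chain is rotated or reversed*.

**Proposition 1.2.** *The elements $s_k(\Lambda,\Lambda')$ and $\bar s_k(\Lambda,\Lambda')$ vanish unless $\Lambda,\Lambda'$ agree outside the position $k$. If they do agree, then*
$$\bar s_k(\Lambda,\Lambda')=\delta_{\mu\rho}\,\frac{\sqrt{d_\nu d_{\nu'}}}{d_\mu},\qquad s_k(\Lambda,\Lambda')=\sqrt{d_\nu d_{\nu'}}\ \tau(\mu,\nu,\rho,\nu').$$

*Proof.* The operators $s_k,\bar s_k$ pass through the first $k-1$ factors of $v(\Lambda)$. They then act, through $U\otimes U$, on the product of the next two factors,
$$(J_{\mu\nu}\otimes1)J_{\nu\rho}:\ w\mapsto\sqrt{d_\nu d_\rho}\,\sum_{i,j}T^i_{\mu\nu}T^j_{\nu\rho}w\otimes e_i\otimes e_j .$$
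As $\nu$ varies, these products form an orthonormal basis of $\operatorname{Hom}_G(U(\rho),U(\mu)\otimes U\otimes U)$. This gives the first statement. Exchanging $e_i$ with $e_j$ and taking the inner product with $(J_{\mu\nu'}\otimes1)J_{\nu'\rho}$ gives the formula for $s_k$. In the same way
$$\bar s_k(\Lambda,\Lambda')=\sqrt{d_\nu d_{\nu'}}\,\sum_{i,j}\operatorname{tr}\bigl(T^i_{\mu\nu}\,T^i_{\nu\rho}\,T^j_{\rho\nu'}\,T^j_{\nu'\mu}\bigr),$$
and it remains to apply (1.1) twice. $\square$

## 2. Jucys–Murphy Elements and Ratios of Dimensions

Following [N], consider the operators
$$x_k=\frac{N-1}2+\sum_{l<k}\Bigl((l,k)-\overline{(l,k)}\Bigr).$$
If two Young diagrams $\mu,\nu$ differ by a box of content $c$, put
$$b(\mu,\nu)=\pm\Bigl(\frac{N-1}2+c\Bigr),$$
with the plus sign for $\nu\supset\mu$ and the minus sign for $\nu\subset\mu$. Thus $b(\nu,\mu)=-b(\mu,\nu)$.

**Proposition 2.1.** *We have $x_k\,v(\Lambda)=b\bigl(\Lambda(k-1),\Lambda(k)\bigr)\,v(\Lambda)$.*

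*Proof.* Let $F_{ij}=E_{ij}-E_{ji}$, where the $E_{ij}$ are the matrix units. The Casimir element $-\frac12\sum_{i<j}F_{ij}^2$ of $\mathfrak{so}(N)$ acts in $U$ as $(N-1)/2$. The sum $-\sum_{i<j}F_{ij}\otimes F_{ij}$ acts in $U\otimes U$ as $s_1-\bar s_1$. So the Casimir element acts in $U^{\otimes k}$ as $x_1+\dots+x_k$. By Proposition 1.1(a), its value on $U(\mu)$ is the sum of the numbers $(N-1)/2+c$ over the boxes of $\mu$. For $\mu=\Lambda(k)$ this is the eigenvalue of $x_1+\dots+x_k$ on $v(\Lambda)$. Now subtract the eigenvalue for $k-1$. $\square$

By definition $x_{k+1}=s_kx_ks_k+s_k-\bar s_k$, whence $x_{k+1}s_k-s_kx_k=1-\bar s_k$. In the notation (1.2) this reads
$$\bigl(b(\nu',\rho)-b(\mu,\nu)\bigr)\,s_k(\Lambda,\Lambda')=\delta_{\nu\nu'}-\bar s_k(\Lambda,\Lambda').\tag{2.1}$$

**Corollary 2.2.** *Let $\mu\ne\rho$ and $h=b(\nu,\rho)-b(\mu,\nu)$. Then $h\neq0$ and $s_k(\Lambda,\Lambda)=1/h$. If $\nu'\ne\nu$, then $s_k(\Lambda,\Lambda')^2=1-h^{-2}$.*

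*Proof.* Here the elements of $\bar s_k$ vanish by Proposition 1.2, so (2.1) gives the diagonal element. Two distinct diagrams have at most two common neighbours. The last statement therefore expresses that $s_kv(\Lambda)$ is a unit vector. $\square$

For the rest of this section let $\rho=\mu$ be fixed. Abbreviate
$$b(\nu)=b(\mu,\nu),\qquad r_\nu=d_\nu/d_\mu .$$
By Proposition 1.2, the equality (2.1) becomes
$$\bigl(b(\nu)+b(\nu')\bigr)\,s_k(\Lambda,\Lambda')=\sqrt{r_\nu r_{\nu'}}-\delta_{\nu\nu'}.\tag{2.2}$$
Since $r_\nu>0$, we get the following.

**Corollary 2.3.** *Let $\nu,\nu'\sim\mu$. If $b(\nu)+b(\nu')=0$, then $\nu=\nu'$ and $r_\nu=1$.*

If $\mu$ has $l$ removable boxes, it has $l+1$ addable ones. Let $b_1,\dots,b_{2l+1}$ be the list of the numbers $b(\nu)$ for all the resulting diagrams $\nu$, admissible or not. Let $B$ be the set of values $b(\nu)$ for the admissible $\nu$, taken without repetitions.

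**Lemma 2.4.** *a) The numbers $b_j$ are distinct, except that $-1/2$ may occur twice. In that case it comes from two admissible associated diagrams.*

*b) The list $b_1,\dots,b_{2l+1}$ is obtained from $B$ by adjoining either nothing, or two opposite numbers, or the single number $-1/2$.*

*Proof.* Let $m_1\geqslant m_2\geqslant\cdots$ be the column lengths of $\mu$. Adding a box to column $p$ and removing one from column $q$ give the values
$$\frac{N-3}2+p-m_p\qquad\text{and}\qquad-\frac{N-1}2-q+m_q .$$
Each is strictly monotone in its index. They are equal only if $m_p+m_q=N+p+q-2$. As $m_1+m_2\leqslant N$, this forces $p=q=1$ and $m_1=N/2$. Then $m_2<m_1$, because a box is removable from column 1. So all neighbours of $\mu$ are admissible, the repeated value is $-1/2$, and both statements hold.

Otherwise there are no repetitions. Inadmissible neighbours exist only if $m_1+m_2=N$, and they come from $p=1,2$. If $m_1>m_2$, both occur and their values have sum zero. If $m_1=m_2$, only $p=1$ occurs and its value is $-1/2$. $\square$

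**Theorem 2.5.** *We have the identity of rational functions*
$$u-\frac12+\sum_{\nu\sim\mu}\frac{r_\nu\,u}{u-b(\nu)}=\Bigl(u+\frac12\Bigr)\prod_{j=1}^{2l+1}\frac{u+b_j}{u-b_j}.\tag{2.3}$$

*Proof.* Denote the left hand side by $R(u)$. By Proposition 1.2, the relation $s_k\bar s_k=\bar s_k$ says that
$$\sum_{\nu'\sim\mu}s_k(\Lambda,\Lambda')\sqrt{r_{\nu'}}=\sqrt{r_\nu}.\tag{2.4}$$
If $b=b(\nu)\ne0$, then by (2.2) and Corollary 2.3 this means
$$\sum_{\nu'\sim\mu}\frac{r_{\nu'}}{b+b(\nu')}-\frac1{2b}=1,$$
that is, $R(-b)=0$. The finite poles of $R$ are simple and lie in $B\setminus\{0\}$, and $R(u)=u+O(1)$ at infinity. Therefore
$$R(u)=(u+a)\prod_{b\in B}\frac{u+b}{u-b}$$
for some constant $a$. If $0\notin B$, then $R(0)=-1/2$. If $0\in B$, then $R(0)=1/2$ by Corollary 2.3. In both cases $a=(-1)^{|B|-1}/2$.

In the first two cases of Lemma 2.4(b), the number $|B|$ is odd and the additional factors in (2.3) have product 1. In the third case $|B|$ is even, and the additional factor turns $u+1/2$ into $u-1/2$. $\square$

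**Corollary 2.6.** *Let $\nu\sim\mu$ and $b=b(\nu)$. Then*
$$r_\nu=(2b+1)\prod_{b_j\ne b}\frac{b+b_j}{b-b_j}\quad\text{if } b\ne-\tfrac12,\qquad r_\nu=-\prod_{b_j\ne b}\frac{b+b_j}{b-b_j}\quad\text{if } b=-\tfrac12.\tag{2.5}$$
*If $b=0$, then $s_k(\Lambda,\Lambda)=1+\sum_{b_j\ne0}1/b_j$.*

*Proof.* For $b\ne0,-1/2$ take the residues in (2.3) at $u=b$, using Lemma 2.4(a). For $b=-1/2$ the left hand side has a pole at $b$, so $-1/2$ must occur twice among the $b_j$. The two corresponding ratios $r_\nu$ are equal by Lemma 2.4(a) and Proposition 1.1(c). Taking the residues again gives (2.5).

For $b=0$ both sides of (2.5) equal 1. In this case (2.2) and (2.4) give
$$s_k(\Lambda,\Lambda)=1-\sum_{\nu'\ne\nu}\frac{r_{\nu'}}{b(\nu')}=R'(0).$$
We have $R(0)=1/2$, and $R'(0)/R(0)=2+\sum_{b_j\ne0}2/b_j$ by (2.3). $\square$

*Remark.* On the vectors with $\Lambda(k-1)=\mu$, Propositions 1.2 and 2.1 give
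$$\bar s_k\,x_k^{\,i}\,\bar s_k=\Bigl(\sum_{\nu\sim\mu}r_\nu\,b(\nu)^i\Bigr)\bar s_k .$$
So the generating series $Z(\mu,u)$ of [N] equals $R(u)-u+1/2$, and (2.3) also proves [N, Theorem 3.9].

## 3. Orthogonal Form for $C(n,N)$

It remains to fix the signs in Corollary 2.2. Call a closed chain of four distinct admissible diagrams a *square*. The only possible common neighbours of two distinct diagrams of equal size are their union and their intersection. Hence every square consists of diagrams
$$\sigma,\qquad\sigma-\alpha,\qquad\sigma-\alpha-\beta,\qquad\sigma-\beta,$$
where $\alpha,\beta$ are two removable boxes of $\sigma$. Its weight does not depend on the starting vertex or on the direction. Denote this weight by $[\sigma;\alpha,\beta]$.

The contents of $\alpha$ and $\beta$ differ by at least 2. So Corollary 2.2, applied with $\mu=\sigma-\alpha-\beta$ and $\rho=\sigma$, shows that $[\sigma;\alpha,\beta]\neq0$.

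**Lemma 3.1.** *The signs of the edge tensors can be chosen so that every square has positive weight.*

*Proof.* We choose the signs on the edges going down from $\sigma$ by induction on $|\sigma|$. Fix one removable box $\alpha$ of $\sigma$ and either sign on the edge $\sigma\sim\sigma-\alpha$. A weight is linear in each of its four edge tensors. So for every other removable box $\beta$ we can choose the sign on the edge $\sigma\sim\sigma-\beta$ to make $[\sigma;\alpha,\beta]>0$. These choices do not affect the squares treated earlier.

Let $\beta,\gamma$ be two removable boxes other than $\alpha$. Consider the six walks which follow a fixed route of length $k-1$ to $\sigma-\alpha-\beta-\gamma$ and then add the three boxes in some order. In the relation $s_ks_{k+1}s_k=s_{k+1}s_ks_{k+1}$ take the matrix element between the orders $\alpha\beta\gamma$ and $\gamma\beta\alpha$. Reversing the order requires three exchanges, so each side has only one term. By Proposition 1.2, the products
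$$[\sigma-\gamma;\alpha,\beta]\ [\sigma;\alpha,\gamma]\ [\sigma-\alpha;\beta,\gamma]\qquad\text{and}\qquad[\sigma;\beta,\gamma]\ [\sigma-\beta;\alpha,\gamma]\ [\sigma;\alpha,\beta]$$
therefore have the same sign. Five of the six factors are positive, by induction or by our choice. So $[\sigma;\beta,\gamma]>0$ as well. $\square$

We now make this choice, which serves all $n$ and $\lambda$ at once.

**Theorem 3.2.** *Let $N$ be any positive integer. In the orthonormal canonical basis $v(\Lambda)$ of $V(\lambda,n)$, the operator $x_k$ is diagonal with the eigenvalues $x_k(\Lambda)=b(\Lambda(k-1),\Lambda(k))$. The matrices of $s_k$ and $\bar s_k$ are symmetric, and their elements vanish unless $\Lambda,\Lambda'$ agree outside the position $k$. In the notation (1.2), the remaining elements are as follows.*

*a) Let $\mu\ne\rho$ and $h=x_{k+1}(\Lambda)-x_k(\Lambda)$. Then $h\ne0$, $\bar s_k(\Lambda,\Lambda')=0$ and*
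$$s_k(\Lambda,\Lambda)=\frac1h,\qquad s_k(\Lambda,\Lambda')=\sqrt{1-h^{-2}}>0\quad\text{for }\Lambda'\ne\Lambda .$$

*b) Let $\mu=\rho$. Then*
$$\bar s_k(\Lambda,\Lambda')=\sqrt{r_\nu r_{\nu'}}>0,$$
*where $r_\nu=d_\nu/d_\mu$ is given by (2.5). Further,*
$$s_k(\Lambda,\Lambda')=\frac{\bar s_k(\Lambda,\Lambda')-\delta_{\Lambda\Lambda'}}{x_k(\Lambda)+x_k(\Lambda')}$$
*whenever the denominator is not zero. It is zero exactly when $\Lambda'=\Lambda$, the number $N$ is odd and $\mu,\nu$ are associated. In that case*
$$s_k(\Lambda,\Lambda)=1+\sum_{b_j\ne0}\frac1{b_j}.\tag{3.1}$$

*Proof.* The opening statements follow from Propositions 1.2 and 2.1. In part a) with $\Lambda'\ne\Lambda$, the diagrams $\mu,\nu,\rho,\nu'$ form a square. Hence $s_k(\Lambda,\Lambda')>0$ by Proposition 1.2 and Lemma 3.1, whichever of the four diagrams is the largest. The rest of a) follows from Proposition 1.2 and Corollary 2.2.

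The formulas in b) are given by Proposition 1.2, equality (2.2) and Corollary 2.6. By Corollary 2.3, the denominator vanishes exactly when $\nu'=\nu$ and $b(\mu,\nu)=0$. If $\mu,\nu$ differ by the box in row $i$ and column $j$, the last condition reads $2i=N-1+2j$. For $j\geqslant2$ this is impossible, since admissibility then gives $2i\leqslant N$. For $j=1$ it says that the first columns of the two diagrams, of lengths $i$ and $i-1$, have total length $N$. $\square$

*Remark.* Theorem 3.2 is the description given in [N, Section 3], with one correction. In [N, Proposition 3.11] the exceptional element (3.1) is stated to be 1. The argument there takes the residue of $Z(\mu,u)/u^2$ at $u=0$ to be zero, whereas it equals $\sum_{b_j\ne0}1/b_j$.

For a direct check, take $N=n=3$, $k=2$ and the walk $\varnothing,(1),(1,1),(1)$. The numbers $b_j$ are $2,0,-1$, so (3.1) gives $1/2$. The map $v(\Lambda)$ sends a unit vector $w\in U$ to a multiple of
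$$y=\sum_i(w\otimes e_i-e_i\otimes w)\otimes e_i .$$
Here $\langle y,y\rangle=4$ and $\langle y,s_2\,y\rangle=2$, which confirms the value $1/2$.
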